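# A short duality proof of the Barrientos–Nisoli variational principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrientos and Nisoli proved that, for intertwined Markov operators on a measurable bundle with compact fibres, the fibrewise maximal growth rate of a potential is its largest integral over the invariant lifts of the base measure. We prove this by separating two convex sets, without measurable selection, Young measures or limits of averaged measures. The proof works under a weaker hypothesis and also gives a dual formula for the growth rate. We then deduce their theorem on Lyapunov exponents without ergodic decomposition or the subadditive ergodic theorem for Markov operators.

## 1. Statement and background

Let $X$ be a standard Borel space and $(Y,\rho)$ a compact metric space. Let $E\subset X\times Y$ be a Borel set with nonempty compact sections $E_x$, and let $\pi:E\to X$ be the projection. Write $\mathscr C$ for the space of bounded Borel functions on $E$ that are continuous on each fibre, with the supremum norm. We abbreviate "upper semicontinuous" to "usc" and $\int u\,d\nu$ to $\nu(u)$.

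Let $P$ and $Q$ be Markov kernels on $X$ and $E$, that is, $\sigma$-Markov operators in the language of [BN]. Assume that
$$Q(h\circ\pi)=(Ph)\circ\pi \tag{1}$$
for bounded Borel $h$. By monotone convergence, (1) also holds when $h$ is bounded on one side only.

Fix a $P$-invariant probability $\mu$. A *lift* is a probability $\nu$ on $E$ with $\pi_*\nu=\mu$. Let $\mathcal I$ be the convex set of $Q$-invariant lifts. As in [BN], its extreme points are called *ergodic lifts*, and $\sup\emptyset=\max\emptyset=-\infty$. Put
$$Mu(x)=\sup_{y\in E_x}u(x,y),\qquad p(u)=\int Mu\,d\mu,\qquad S_nu=\sum_{j=0}^{n-1}Q^ju .$$

**Theorem 1.** *Let $\varphi:E\to[-\infty,\infty)$ be Borel, with $(M\varphi)^+\in L^1(\mu)$. Assume that*
$$\varphi+Q\psi\ \text{ is fibrewise usc for every }\psi\in\mathscr C. \tag{H}$$
*Then*
$$\sup_{\nu\in\mathcal I}\nu(\varphi)=\inf_{n\ge1}\frac{p(S_n\varphi)}n=\lim_{n\to\infty}\frac{p(S_n\varphi)}n=\inf_{\psi\in\mathscr C}p(\varphi+Q\psi-\psi). \tag{2}$$
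*The common value is the maximum of $\nu(\varphi)$ over ergodic lifts. If it is finite, every maximizing $\nu\in\mathcal I$ gives zero mass to $\{\varphi=-\infty\}$.*

**This contains the main theorem of Barrientos and Nisoli** [BN, Theorem 2]. They assume that $\varphi$ is fibrewise usc, that $\varphi=-\infty$ on a Borel set $K$, and that each $Q\psi$ with $\psi\in\mathscr C$ is fibrewise continuous at every point outside $K$. Then $\varphi+Q\psi$ is fibrewise usc at points outside $K$. If $z\in K$ and $z'\to z$ within the fibre, then $\varphi(z')\to-\infty$ while $Q\psi$ stays bounded, so the sum is usc at $z$ too. Thus (H) holds.

### Previous work

Formulas of this kind go back to Furstenberg [F] and Furstenberg–Kifer [FK]. For related results on skew products over a measurable base, see [JK].

The only proof I know in the present generality is that of [BN, §6 and Appendix B]. It establishes subadditivity, selects maximizing sections by Aumann's theorem, and averages the resulting measures. It extracts a limit using compactness and metrizability of the space of Young measures. One portmanteau theorem for Young measures shows that the limit is maximizing, and a second, for almost everywhere continuous integrands, shows that it is invariant. The limiting argument is then repeated to show that the maximizers form a compact set.

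For continuous systems on compact spaces, duality with coboundaries is well known. A Hahn–Banach proof appears in [FK, Lemma 1.3]; see [B, §1]. Minimax and constrained versions are in [M], [LM] and [GM]. The use of Hahn–Banach to construct measures with prescribed marginals goes back to Strassen [S]. I use both ideas.

### What is new

The compact arguments do not apply as they stand. The base is merely measurable, and the coboundary $Q\psi-\psi$ need not belong to $\mathscr C$.

Our main observation is that the coboundary should be kept together with the potential. The sum $\varphi+Q\psi-\psi$ is fibrewise usc, so it can be replaced by its majorants in $\mathscr C$. One separation then produces a measure that is both invariant and maximizing, and the singular set plays no further role. All the steps of [BN] listed above are avoided. We retain their elementary upper bound and their final appeal to Krein–Milman.

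The last expression in (2) is not in [BN]. Moreover, (H) is strictly weaker than their hypothesis. For example, let $X$ be a point, $E=[0,1]$ and $Q\psi=\psi\circ\tau$. Take $\tau(y)=y$, $\varphi(y)=0$ for $y\le\frac12$, and $\tau(y)=0$, $\varphi(y)=-\infty$ otherwise. Then (H) holds, but $Q\psi$ can be discontinuous at $\frac12$, where $\varphi$ is finite.

### Tools

The proof of Theorem 1 uses the following textbook results.

- **Lusin** [Ke, 21.10]. Projections of Borel sets are universally measurable. Since $\{Mu>a\}=\pi\{u>a\}$, the function $Mu$ is universally measurable for Borel $u$. This is already needed to state the theorem. Changing $Mu$ to $\sup_E u$ on a suitable Borel null set gives a Borel function $h\ge Mu$ with $h=Mu$ almost everywhere.
- **Daniell–Stone** [Bo, 7.8.1]. Let $L$ be a positive linear functional on a vector lattice of functions containing $1$. Suppose that $L(1)=1$ and that $L(f_n)\to0$ whenever $f_n\downarrow0$ pointwise. Then $L$ is integration against a unique probability on the $\sigma$-algebra generated by the lattice.
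- **Hahn–Banach** [R, 3.4]. If $U,W$ are disjoint nonempty convex subsets of a real normed space and $U$ is open, there are a linear functional $L$ and a number $c$ with $L<c$ on $U$ and $L\ge c$ on $W$.
- **Krein–Milman** [R, 3.23]. A nonempty compact convex subset of a Hausdorff locally convex space has an extreme point.

## 2. Proof of Theorem 1

On $\mathscr C$, the functional $p$ is monotone, sublinear and $1$-Lipschitz, and $p(f+t)=p(f)+t$ for constants $t$. Every lift satisfies $\nu(u)\le p(u)$ for Borel $u$ bounded above. The first lemma is a converse.

**Lemma A.** *A linear functional $L\le p$ on $\mathscr C$ is integration against a unique Borel probability on $E$, and this probability is a lift.*

*Proof.* If $f\le0$, then $L(f)\le p(f)\le0$, so $L$ is positive. Applying $L\le p$ to $\pm h\circ\pi$ gives $L(h\circ\pi)=\mu(h)$ for bounded Borel $h$.

If $f_n\downarrow0$ in $\mathscr C$, Dini's theorem on each fibre gives $Mf_n\downarrow0$. Hence $0\le L(f_n)\le p(f_n)\to0$. The lattice $\mathscr C$ generates the Borel $\sigma$-algebra of $E$, since it contains the functions $h\circ\pi$ and all continuous functions of $y$. Now apply Daniell–Stone. ∎

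The second lemma is the classical Lipschitz regularization, performed on each fibre.

**Lemma B.** *If $u:E\to[-\infty,\infty)$ is Borel, bounded above and fibrewise usc, there are $f_k\in\mathscr C$ with $f_k\ge u$ everywhere and $f_k\downarrow u$ on $\mu$-almost every fibre.*

*Proof.* We may assume $u\le0$. For $(x,y)\in X\times Y$ put
$$f_k(x,y)=\max\Big\{-k,\ \sup_{y'\in E_x}\big[u(x,y')-k\rho(y,y')\big]\Big\}\in[-k,0].$$
These functions are $k$-Lipschitz in $y$, decrease with $k$, and dominate $u$ on $E$. If $u(x,y)<a$, then $u(x,\cdot)<a$ on some $\delta$-ball about $y$ in $E_x$, so $f_k(x,y)\le\max\{-k,a,-k\delta\}$. Thus $f_k\downarrow u$ on $E$.

By Lusin's theorem, each $f_k(\cdot,y)$ is $\mu$-measurable. Choose a conull Borel set $X_0$ on which $f_k(\cdot,y)$ is Borel for all $k$ and all $y$ in a countable dense set. By continuity in $y$, each $f_k$ is Borel on $X_0\times Y$. Redefine $f_k=0$ elsewhere and restrict to $E$. ∎

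**Reduction to $\varphi\le0$.** Choose an integrable Borel function $g:X\to[0,\infty]$ with $g\ge M\varphi$. The function $\varphi'=\varphi-g\circ\pi\le0$ still satisfies (H).

Since $\mu(P^jg)=\mu(g)$, almost every $x$ has $P^jg(x)<\infty$ for all $j\ge0$. On the fibres over such $x$, (1) shows that $S_n\varphi$ is well defined and equals $S_n\varphi'+\sum_{j<n}P^jg(x)$. Passing to $\varphi'$ therefore subtracts $\mu(g)$ from every quantity in (2).

So assume $\varphi\le0$, and write
$$\varphi_\psi=\varphi+Q\psi-\psi,\qquad D=\inf_{\psi\in\mathscr C}p(\varphi_\psi)\le0 .$$

**Step 1: the easy inequalities.** For $\nu\in\mathcal I$ we have $n\,\nu(\varphi)=\nu(S_n\varphi)\le p(S_n\varphi)$.

Given $\psi\in\mathscr C$, choose a Borel function $h$, bounded above, with $\varphi_\psi\le h\circ\pi$ and $\mu(h)=p(\varphi_\psi)$. Applying $S_n$ and using (1) gives
$$S_n\varphi+Q^n\psi-\psi\le\sum_{j<n}(P^jh)\circ\pi .$$
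Hence $p(S_n\varphi)\le n\,p(\varphi_\psi)+2\|\psi\|$. Therefore
$$\sup_{\nu\in\mathcal I}\nu(\varphi)\le\inf_n\frac{p(S_n\varphi)}n\le\limsup_n\frac{p(S_n\varphi)}n\le D. \tag{3}$$
If $D=-\infty$, the theorem follows. Assume from now on that $D$ is finite.

**Step 2: separation.** The sets
$$U=\{f\in\mathscr C: p(f)<D\},\qquad W=\{f\in\mathscr C: f\ge\varphi_\psi\text{ for some }\psi\in\mathscr C\}$$
are convex, and they are disjoint by the definition of $D$. The set $U$ is open and contains the negative constant $D-1$, while $0\in W$.

Choose $L$ and $c$ with $L<c$ on $U$ and $L\ge c$ on $W$. Since $(D-1)L(1)<c\le0$, we have $L(1)>0$ and may rescale so that $L(1)=1$. For $f\in\mathscr C$ and $t<D$, the function $f-p(f)+t$ lies in $U$. Letting $t\uparrow D$ gives
$$L(f)-p(f)\le c-D .$$
Taking $f=0$ shows that $c\ge D$. Replacing $f$ by large positive multiples shows that $L(f)\le p(f)$. Thus
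$$L\le p\ \text{ on }\mathscr C,\qquad L\ge D\ \text{ on }W. \tag{4}$$

**Step 3: every solution of (4) is an invariant maximizer.** By Lemma A, a linear functional satisfying (4) is integration against a lift $\nu$. By (H), Lemma B applies to $\varphi_\psi$, and the approximating functions lie in $W$. Monotone convergence gives
$$\nu(\varphi)+\nu(Q\psi-\psi)\ge D\qquad\text{for all }\psi\in\mathscr C .$$
Taking $\psi=0$ gives $D\le\nu(\varphi)\le0$. Replacing $\psi$ by $t\psi$ and letting $t\to\pm\infty$ gives $\nu(Q\psi)=\nu(\psi)$. By the uniqueness in Lemma A, $\nu$ is $Q$-invariant.

So $\nu\in\mathcal I$, equality holds throughout (3), and $\nu$ is a maximizer. This proves (2). Every maximizer has $\nu(\varphi)=D>-\infty$, so it gives zero mass to $\{\varphi=-\infty\}$.

**Step 4: an ergodic maximizer.** Conversely, every maximizer $\nu\in\mathcal I$ satisfies (4), because $\nu(\varphi_\psi)=\nu(\varphi)=D$. The maximizers are therefore exactly the linear functionals satisfying (4).

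These form a nonempty closed convex subset of the compact product $\prod_{f\in\mathscr C}[-\|f\|,\|f\|]$, so they have an extreme point $\nu$. If $\nu$ is a proper convex combination of two members of $\mathcal I$, both must be maximizers, so both equal $\nu$. Hence $\nu$ is an ergodic lift. ∎

**Remark.** We did not need the subadditivity statement [BN, Theorem 1], but it is immediate. By (1), $Q^n(z,\cdot)$ projects to $P^n(\pi z,\cdot)$. Integrating $u\le(Mu)\circ\pi$, after truncating from above if necessary, gives $M(Q^nu)\le P^nMu$. Thus $u_{n+m}=u_n+Q^nu_m$ implies $Mu_{n+m}\le Mu_n+P^nMu_m$.

## 3. Lyapunov exponents

We now prove the main application, [BN, Theorem 3]. It suffices to treat the top exponent of a matrix product along a stationary Markov chain.

Let $(\xi_n)_{n\ge0}$ be the canonical chain on $X$ with kernel $P$ and initial law $\mu$. We do not assume that $\mu$ is ergodic. Write $\mathbb E$ for its expectation and $\mathbb E_x$ for the expectation when $\xi_0=x$. Let $A$ be a Borel map from $X$ to the real $r\times r$ matrices, with $g:=\log^+\|A\|\in L^1(\mu)$. Put
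$$A_n=A(\xi_{n-1})\cdots A(\xi_0),\qquad G_n=\sum_{j<n}g(\xi_j),\qquad a_n(x)=\sup_{|v|=1}\mathbb E_x\log|A_nv| .$$
We have $\log\|A_n\|\le G_n$, and $\mathbb E_xG_n<\infty$ for all $n$ and almost every $x$. We work with such $x$ throughout.

We use two classical ergodic theorems.

- **Furstenberg–Kesten, Kingman** [Ru, §1]. The limit $\gamma=\lim\frac1n\log\|A_n\|\in[-\infty,\infty)$ exists almost surely and is shift invariant. Moreover, $\gamma^+$ is integrable and $\mathbb E\gamma=\lim\frac1n\mathbb E\log\|A_n\|$.
- **Hopf** [H]. If a Markov kernel $R$ preserves a probability $\eta$ and $u\in L^1(\eta)$, then $\frac1n\sum_{j<n}R^ju$ converges almost everywhere and in $L^1(\eta)$. Birkhoff's theorem is a special case.

Let $Y$ be the projective space of $\mathbb R^r$ with an isolated point $\Delta$ adjoined. If all $A(x)$ are invertible, $\Delta$ may be omitted. Let $E=X\times Y$. Let $K$ consist of the points $(x,\Delta)$ and the points $(x,[v])$ with $A(x)v=0$. Outside $K$, set
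$$A(x)[v]=[A(x)v],\qquad \varphi(x,[v])=\log\frac{|A(x)v|}{|v|}.$$
On $K$, set $A(x)y=\Delta$ and $\varphi=-\infty$. Finally, let
$$Q\psi(x,y)=\int\psi\big(x',A(x)y\big)\,P(x,dx').$$

**Theorem 2.**

*(a) We have $\mathbb E\gamma=\lim\frac1n\mu(a_n)=\sup_{\nu\in\mathcal I}\nu(\varphi)$, and the supremum is attained at an ergodic lift. If $\mathbb E\gamma>-\infty$, every maximizer gives zero mass to $K$.*

*(b) There is a Borel function $\ell$ on $X$ such that $\gamma=\ell(\xi_0)$ almost surely and $a_n/n\to\ell$ $\mu$-almost everywhere.*

*Proof of (a).* Identity (1) is clear. The function $e^\varphi$ is fibrewise continuous, and $M\varphi\le g$. At points outside $K$, the map $y\mapsto A(x)y$ is continuous. By dominated convergence, so is $Q\psi(x,\cdot)$ for $\psi\in\mathscr C$. Thus (H) holds, as shown after Theorem 1.

Telescoping gives $S_n\varphi(x,[v])=\mathbb E_x\log|A_nv|$ for unit vectors $v$, while $S_n\varphi(x,\Delta)=-\infty$. Hence $MS_n\varphi=a_n$.

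We compare $a_n$ with the norm by averaging over the sphere, as in [BN]. A matrix $B$ has a top singular unit vector $e$, and $|Bv|\ge\|B\|\,|\langle v,e\rangle|$. If $\sigma$ is the uniform probability on the unit sphere, it follows that
$$\int\log|Bv|\,d\sigma(v)\ge\log\|B\|-C,\qquad C=-\int\log|v_1|\,d\sigma(v).$$
The constant $C$ is finite: it is zero for $r=1$, and $v_1$ has bounded density near $0$ for $r\ge2$. Taking $B=A_n$ and using Tonelli's theorem, we get
$$\mathbb E_x\log\|A_n\|-C\le a_n(x)\le\mathbb E_x\log\|A_n\| . \tag{5}$$
So $\mu(a_n)/n\to\mathbb E\gamma$, and Theorem 1 gives (a) when $\mathbb E\gamma$ is finite.

When $\mathbb E\gamma=-\infty$, it remains only to exhibit an ergodic lift. If $\Delta$ is present, take $\mu\otimes\delta_\Delta$. It is invariant, and it is extreme because it is the only lift carried by $X\times\{\Delta\}$. If $\Delta$ is omitted, then $Q\mathscr C\subset\mathscr C$, and we apply Theorem 1 to the zero potential.

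*Proof of (b).* Invariant functions of a stationary Markov chain depend only on the initial state. We recall the classical argument; see [D, Chapter X]. Put $\Gamma=\arctan\gamma$ and $h(x)=\mathbb E_x\Gamma$. By invariance, the Markov property and martingale convergence,
$$h(\xi_n)=\mathbb E[\Gamma\mid\xi_0,\dots,\xi_n]\longrightarrow\Gamma\quad\text{in }L^1 .$$
By stationarity, $\mathbb E|h(\xi_n)-\Gamma|$ does not depend on $n$, so it is zero. With $\ell=\tan h$, taking extended real values, we obtain
$$\gamma=\ell(\xi_0)=\ell(\xi_1)\quad\text{almost surely}. \tag{6}$$

*Upper bound.* By Birkhoff's theorem, $G_n/n$ converges almost surely and in $L^1$ to some $G$. By Hopf's theorem, $\mathbb E_xG_n/n=\frac1n\sum_{j<n}P^jg(x)$ converges almost everywhere, and the $L^1$ convergence identifies its limit as $\mathbb E_xG$. Apply Fatou's lemma under $\mathbb E_x$ to $(G_n-\log\|A_n\|)/n\ge0$. Together with (5), this gives
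$$\limsup_n a_n(x)/n\le\mathbb E_x\gamma=\ell(x)\quad\text{almost everywhere}. \tag{7}$$

*Lower bound.* Suppose first that $\ell$ is integrable, and let $\nu$ be a maximizer from (a). Then $\varphi\in L^1(\nu)$. Hopf's theorem for $Q$ and the inequality $a_n\circ\pi\ge S_n\varphi$ give
$$\int\liminf_n\frac{a_n}n\,d\mu\ \ge\ \int\lim_n\frac{S_n\varphi}n\,d\nu=\nu(\varphi)=\mu(\ell).$$
With (7), this forces $a_n/n\to\ell$ almost everywhere.

In general, (6) shows that $\mu$ conditioned on $\{\ell\ge-N\}$ is $P$-invariant whenever this set has positive measure. The function $\ell$ is integrable for the conditioned measure, and $a_n$ does not depend on the initial law. Hence $a_n/n\to\ell$ almost everywhere on $\{\ell>-\infty\}$. On $\{\ell=-\infty\}$, (7) suffices. ∎

### Deduction of [BN, Theorem 3]

In that theorem the base is a product $T\times X'$ of a noise space and a phase space. One is given maps $f_t:X'\to X'$ and noise kernels $q_x$ on $T$, and
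$$P((t,x),\cdot)=q_{f_t(x)}(t,\cdot)\otimes\delta_{f_t(x)} .$$
Their stationary initial law is our $\mu$. The chain is $\xi_n=(\omega_n,f^n_\omega(x))$, and their driving measure $m$ is by definition the law of $(\omega,x)$.

In a Borel orthonormal frame, their bundle morphism $F_{t,x}$ is a $d\times d$ matrix with $\log^+\|F\|\in L^1(\mu)$. For $1\le k\le d$, take $A=\wedge^kF$, so that $\log^+\|A\|\le k\log^+\|F\|$. Then $Q$, $\varphi$ and $K$ are their operator $\hat P_k$, potential $\hat\phi_k$ and degeneracy locus. The limit $\gamma$ is the classical sum $\lambda_1(\omega,x)+\dots+\lambda_k(\omega,x)$, and $\ell=\lim a_n/n$ is their intrinsic sum $\Lambda_k(t,x)$.

Theorem 2(b) shows that $\Lambda_k$ exists and that
$$\lambda_1(\omega,x)+\dots+\lambda_k(\omega,x)=\Lambda_k(\omega_0,x)\qquad m\text{-almost everywhere}.$$
Both spectra are obtained from their partial sums by taking consecutive differences, with value $-\infty$ once a partial sum is $-\infty$. Hence $\lambda_k(\omega,x)=\lambda_k(\omega_0,x)$ almost everywhere. Integrating gives $\lambda_k(m)=\lambda_k(\mu)$.

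Theorem 2(a) gives
$$\sum_{i=1}^k\lambda_i(m)=\int\Lambda_k\,d\mu=\max_{\nu\in\mathcal I}\int\hat\phi_k\,d\nu ,$$
with the maximum attained at an ergodic lift. If $\lambda_k(m)>-\infty$, the sum is finite because the exponents are ordered, so every maximizer gives zero mass to the degeneracy locus. These are all the assertions of [BN, Theorem 3]. ∎

## References

[BN] P. G. Barrientos and I. Nisoli, *Integral representation of Lyapunov exponents*, arXiv:2604.13376 (2026).

[B] J. Bochi, *Ergodic optimization of Birkhoff averages and Lyapunov exponents*, arXiv:1712.01612.

[Bo] V. I. Bogachev, *Measure Theory*, Vol. II, Springer, 2007.

[D] J. L. Doob, *Stochastic Processes*, Wiley, 1953.

[F] H. Furstenberg, *Noncommuting random products*, Trans. Amer. Math. Soc. 108 (1963), 377–428.

[FK] H. Furstenberg and Y. Kifer, *Random matrix products and measures on projective spaces*, Israel J. Math. 46 (1983), 12–32.

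[GM] S. Guo and K. McGoff, *Ergodic optimization with linear constraints*, arXiv:2608.02435 (2026).

[H] E. Hopf, *The general temporally discrete Markoff process*, J. Rational Mech. Anal. 3 (1954), 13–45.

[JK] T. Jäger and G. Keller, *Random minimality and continuity of invariant graphs in random dynamical systems*, arXiv:1211.5885.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[LM] A. O. Lopes and J. K. Mengue, *Duality theorems in ergodic transport*, arXiv:1201.5301.

[M] S. Motonaga, *Minimax aspects of optimizations in ergodic theory*, arXiv:2411.17615.

[R] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.

[Ru] D. Ruelle, *Ergodic theory of differentiable dynamical systems*, Publ. Math. IHÉS 50 (1979), 27–58.

[S] V. Strassen, *The existence of probability measures with given marginals*, Ann. Math. Statist. 36 (1965), 423–439.
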